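\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of wave breaking]{A short proof of wave breaking for the
generalized Fornberg-Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Saut, Sun, Wang and Zhang that
steep waves break in the Burgers equation perturbed by a Bessel potential. One
integrating factor absorbs the nonlinearity in both the energy estimate and the
slope equation, and a single continuity argument then suffices. We also discuss
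higher power nonlinearities.
\end{abstract}
\maketitle

\section{Introduction}

This note returns to a work of Saut, Sun, Wang and Zhang \cite{SSWZ} on the
persistence of shock formation when a weak dispersion is added to the Burgers
equation. For the Whitham equation and for fractional KdV equations, such
results are due to Hur and Tao \cite{HT}, Hur \cite{Hur}, Saut and Wang
\cite{SW}, and Oh and Pasqualotto \cite{OP}.\footnote{The idea of following the
minimal slope goes back to Seliger \cite{Sel}, Naumkin and Shishmarev \cite{NS},
and Constantin and Escher \cite{CE}.}
The model of \cite{SSWZ} is the generalized Fornberg-Whitham equation
\begin{equation}\label{eq:main}
\bigg\{\begin{aligned}
&u_t+u^pu_x=Lu,\qquad L=(1-\partial_x^2)^{-s/2}\partial_x,\\
&u(x,0)=u_0(x),
\end{aligned}
\end{equation}
where $x\in\R$, $s>0$ and $p\geq1$ is an integer. By \emph{wave breaking} at a
time $T<\infty$ we mean that
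\begin{equation*}
\sup_{0\leq t<T}\|u(t)\|_{L^\infty}<\infty
\quad\text{and}\quad
\lim_{t\to T^-}\|u_x(t)\|_{L^\infty}=\infty .
\end{equation*}
The steepness of the wave is measured by
\begin{equation*}
m(t)=-\inf_{x\in\R}\partial_x(u^p)(x,t),\qquad m_0=m(0).
\end{equation*}

For $p=1$ and $s>2/5$, it is shown in \cite{SSWZ} that steep data break at a
time close to $1/m_0$. The proof propagates the bound
$\|Lu_x\|_{L^\infty}\ll m^2$ through two nested contradiction arguments, with
the help of three lemmas based on the particles whose slope is nearly minimal.
A more direct proof, the simplest that we know of, was given by Botelho, Nguyen
and Roy \cite{BNR}. They propagate the same bound by comparing $m$ with
fractional powers of the energies. This takes two nested stopping times, a
further contradiction argument for the ratio $m/\|u_x\|_{L^\infty}$, and
separate kernel bounds for $s<1$, $s=1$ and $s>1$. Their notion of breaking does
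not include the boundedness of $u$.

Our purpose is to show that no comparison with $m$ has to be propagated. We
measure everything against the integrating factor
\begin{equation}\label{eq:q}
q(t)=\exp\Big(-\int_0^t m(\tau)\,\diff\tau\Big),
\end{equation}
which equals $1-m_0t$ for the Burgers equation. With this weight, the estimates
on the energy, on $\|u_x\|_{L^\infty}$ and on $m$ hold for \emph{every}
solution, without any a priori assumption (Lemma \ref{lem:apriori}). They
describe $q$ as the position of a particle which leaves $1$ with velocity $-m_0$
under a force of size $q^{-\beta}$, with $\beta<1$. This force is integrable, so
a fast particle reaches $0$ with almost unchanged speed, and the wave breaks at
that moment.

Several ingredients are borrowed. The energy identities, and the interpolation
between $\|u_x\|_{L^\infty}$ and $\|u_{xxx}\|_{L^2}$, are used as in \cite{SW}.
The differentiation of an extremum is the argument of \cite{CE}. Multiples of
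$q^{-5}$ and $q^{-7}$ serve in \cite{BNR} as majorants of the energies. Finally,
it is classical for conservation laws to cancel the Riccati term by multiplying
the gradient by the Jacobian of the characteristic flow, see \cite{John}. Our
$q$ is a substitute for this Jacobian which does not depend on $x$, and hence
commutes with $L$.

\medskip
\textbf{Notations.} All functions are real valued, and
$\|g\|_{H^k}^2=\sum_{j\leq k}\|g^{(j)}\|_{L^2}^2$, so that
$\|g\|_{L^\infty}\leq\|g\|_{H^1}$. Constants $C$ depend only on $s$, $p$ and the
parameters $k$, $\theta$ below, and never on $u_0$, $\delta$ or $t$.

\section{Main results}

Throughout, we assume that
\begin{equation}\label{eq:range}
k=3\ \text{ and }\ s>2/5,\qquad\text{or}\qquad k=2\ \text{ and }\ s>2/3 .
\end{equation}
This is exactly what is needed to fix a number $\theta>0$ such that
\begin{equation}\label{eq:theta}
\gamma:=\big(k-\tfrac32\big)\theta\geq 1-s
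\qquad\text{and}\qquad
\beta:=\big(k-\tfrac12\big)\theta<1 .
\end{equation}
Note that $\theta<1$ and $0<\gamma<\beta$, and that $\gamma<1/3$ when $k=2$.

\subsection{The case $p=1$}

\begin{theorem}\label{th:1}
Let $p=1$. There is a constant $C_*=C_*(s,k,\theta)$ with the following
property. If $\delta\in(0,1)$ and $u_0\in H^k(\R)$ satisfy the slope condition
\begin{equation}\label{eq:slope}
\delta m_0^2>C_*\|u_0'\|_{L^\infty}^{1-\theta}\|u_0^{(k)}\|_{L^2}^{\theta},
\end{equation}
then the solution of \eqref{eq:main} breaks at a time $T$ such that
\begin{equation}\label{eq:time}
\frac{1}{(1+\delta)m_0}<T<\frac{1}{(1-\delta)m_0},
\qquad \lim_{t\to T^-}(T-t)\,m(t)=1 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{th:1} contains Theorems 2.1 and 2.2 of \cite{SSWZ}, which deal with
$k=3$, $2/5<s<1$ and with $k=2$, $s\geq1$ respectively. Each of them has three
slope conditions, and the first of these implies
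\begin{equation*}
\delta^2m_0^2>C\|u_0\|_{H^k},
\end{equation*}
where $\delta$ is small and $C$ is an unspecified constant. Their conclusion is
wave breaking with $(1+\delta)^{-1}<m_0T<(1-\delta)^{-2}$, which follows from
\eqref{eq:time}. Both norms in \eqref{eq:slope} are at most $\|u_0\|_{H^k}$, so
the condition above gives \eqref{eq:slope} whenever $C\geq\delta C_*$. This
holds for all $\delta\in(0,1)$ if $C\geq C_*$, and for any given $C>0$ if
$\delta$ is small. The other two slope conditions are not needed.
\end{remark}

\begin{remark}
For $s<1$ and $\gamma=1-s$, condition \eqref{eq:slope} is the criterion of
\cite[Section 3]{BNR}, except that the constant is explicit there. The range
\eqref{eq:range} and the bounds on $T$ are also found in that paper. Our
contribution is the proof, which gives in addition the boundedness of $u$ and
the exact blow-up rate under this condition.
\end{remark}

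\subsection{The case $p>1$}

Theorems 2.3 and 2.4 of \cite{SSWZ} concern $p>1$. They assume that
$\{u_0'<0\}$ lies in an interval $[\bar x_1,\bar x_2]$ on which $u_0>A>0$. Such
a function is nondecreasing to the right of $\bar x_2$, so it exceeds $A$ on a
half-line and is not in $L^2(\R)$. As stated, these two theorems therefore hold
vacuously. We prove the following substitute, which has no amplitude condition.

\begin{theorem}\label{th:2}
Let $p\geq2$. There is a constant $C_*=C_*(s,k,p)$ such that, if
$\delta\in(0,1)$ and $u_0\in H^k(\R)$ satisfy
\begin{equation}\label{eq:slopep}
\delta m_0^4>C_*\|u_0\|_{H^k}^{3p},
\end{equation}
then the solution of \eqref{eq:main} breaks at a time $T$ for which
\eqref{eq:time} holds.
\end{theorem}

\begin{remark}
For any nonzero $\phi\in H^k(\R)$, the datum $u_0=\lambda\phi$ satisfies
\eqref{eq:slope}, respectively \eqref{eq:slopep}, when $\lambda$ is large.
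Non-quadratic fluxes are also studied by Klein, Saut and Wang \cite{KSW} and by
Ftaka and Nguyen \cite{FN}. The latter use the same quantity $m$, for convex
fluxes and $L^2$-bounded source terms.
\end{remark}

\section{Preliminaries}

The only result that we quote is the standard local theory \cite{Kato,Saut}. For
$u_0\in H^k(\R)$, problem \eqref{eq:main} has a unique maximal solution
\begin{equation*}
u\in C([0,T);H^k(\R))\cap C^1([0,T);H^{k-1}(\R)),
\end{equation*}
and $\|u(t)\|_{H^k}$ is unbounded if $T<\infty$. Since $L$ is skew-adjoint,
$\|u(t)\|_{L^2}$ is conserved. Hence
\begin{equation}\label{eq:cont}
T<\infty\quad\Longrightarrow\quad
\sup_{t<T}\|\partial_x^ku(t)\|_{L^2}=\infty .
\end{equation}
Since $k-2+s>1/2$, the functions $Lu$ and $Lu_x$ are continuous, and bounded on
compact time intervals.

Next, we estimate the dispersive term.

\begin{lemma}\label{lem:L}
For $\phi\in H^k(\R)$,
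\begin{align}
\|L\phi\|_{L^\infty}&\leq
C\|\phi\|_{L^\infty}^{1-\gamma}\|\phi'\|_{L^\infty}^{\gamma},\label{eq:L0}\\
\|L\phi'\|_{L^\infty}&\leq
C\|\phi'\|_{L^\infty}^{1-\theta}\|\phi^{(k)}\|_{L^2}^{\theta}.\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}
Let $h_r(x)=(4\pi r)^{-1/2}e^{-x^2/(4r)}$ be the heat kernel and let
$g\in H^1(\R)$. Comparing Fourier symbols, we have
\begin{equation*}
Lg=\frac{1}{\Gamma(s/2)}\int_0^\infty r^{s/2}e^{-r}\,(h_r*g')\,\frac{\diff r}{r}.
\end{equation*}
Let $(\sigma,D)$ be either $(1,\|g'\|_{L^\infty})$ or $(\frac12,\|g'\|_{L^2})$.
From $\|h_r'\|_{L^1}=Cr^{-1/2}$, $\|h_r\|_{L^1}=1$ and
$\|h_r\|_{L^2}=Cr^{-1/4}$ we get
\begin{equation*}
\|h_r*g'\|_{L^\infty}\leq Cr^{-1/2}\min\{\|g\|_{L^\infty},\,r^{\sigma/2}D\}.
\end{equation*}
Moreover $r^{(s-1)/2}e^{-r}\leq Cr^{-\gamma/2}$, because $\gamma\geq1-s$. Thus,
if $\gamma<\sigma$,
\begin{equation}\label{eq:heat}
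\|Lg\|_{L^\infty}\leq C\int_0^\infty r^{-\gamma/2}
\min\{\|g\|_{L^\infty},\,r^{\sigma/2}D\}\,\frac{\diff r}{r}
=C\|g\|_{L^\infty}^{1-\gamma/\sigma}D^{\gamma/\sigma}.
\end{equation}
The choice $g=\phi$, $\sigma=1$ gives \eqref{eq:L0}, and the choice $g=\phi'$,
$\sigma=\frac12$ gives \eqref{eq:L1} for $k=2$. For $k=3$, take $g=\phi'$,
$\sigma=1$, and insert in \eqref{eq:heat} the Gagliardo-Nirenberg inequality
\begin{equation*}
\|g'\|_{L^\infty}\leq3\|g\|_{L^\infty}^{1/3}\|g''\|_{L^2}^{2/3}.
\end{equation*}
The latter follows from the Taylor bound
$|g'|\leq2\ell^{-1}\|g\|_{L^\infty}+\ell^{1/2}\|g''\|_{L^2}$ with
$\ell^{3/2}=\|g\|_{L^\infty}/\|g''\|_{L^2}$.
\end{proof}

\section{Reformulation in Lagrangian coordinates}\label{sec:lag}

Let $p=1$ and let $u_0\in H^k(\R)$ be any nonzero function. At each time, $u$ is
nonzero and both $u$ and $u_x$ vanish at infinity. So the infimum defining
$m(t)$ is attained, and $m$ is positive and continuous. The function $q$ of
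\eqref{eq:q} satisfies
\begin{equation*}
0<q\leq1,\qquad q'=-mq,\qquad q(0)=1,\qquad q'(0)=-m_0 .
\end{equation*}
We record the accumulated effect of the dispersion in the nondecreasing function
\begin{equation*}
Z(t)=\int_0^tq(\tau)\|Lu_x(\tau)\|_{L^\infty}\,\diff\tau .
\end{equation*}

\begin{lemma}\label{lem:apriori}
On $[0,T)$, the function $q'$ is locally Lipschitz, and
\begin{gather}
q^{k+1/2}\|\partial_x^ku\|_{L^2}\leq\|u_0^{(k)}\|_{L^2},\label{eq:a}\\
q\|u_x\|_{L^\infty}\leq\|u_0'\|_{L^\infty}+Z,\label{eq:b}\\
|q''|\leq Z'\ \text{ a.e.},\qquad\text{so that}\quad |q'+m_0|\leq Z.\label{eq:c}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
\partial_x^2(uu_x)=uu_{xxx}+3u_xu_{xx},\qquad
\partial_x^3(uu_x)=u\partial_x^4u+4u_xu_{xxx}+3u_{xx}^2 .
\end{equation*}
Since $L$ is skew-adjoint and $\int u_{xx}^2u_{xxx}\,\diff x=0$, an integration
by parts gives\footnote{To justify \eqref{eq:energy}, and \eqref{eq:v} when
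$k=2$, apply a mollifier $J_\eta$ in $x$ and let $\eta\to0$. In
\eqref{eq:energy}, the commutator $[J_\eta,u]\partial_x^{k+1}u$ tends to $0$ in
$L^2$ by Friedrichs' lemma. In \eqref{eq:v}, the Cauchy-Schwarz inequality gives
$\|[J_\eta,u]u_{xx}\|_{L^\infty}\leq
C\eta^{1/2}\|u_x\|_{L^\infty}\|u_{xx}\|_{L^2}$.}
\begin{equation}\label{eq:energy}
\frac{\diff}{\diff t}\|\partial_x^ku\|_{L^2}^2
=-(2k+1)\int_\R u_x(\partial_x^ku)^2\,\diff x
\leq(2k+1)\,m\,\|\partial_x^ku\|_{L^2}^2 .
\end{equation}
Thus $q^{2k+1}\|\partial_x^ku\|_{L^2}^2$ is nonincreasing, which proves
\eqref{eq:a}.

Define the particle paths by $X_t=u(X,t)$, $X(x,0)=x$. Each $X(\cdot,t)$ is a
bijection of $\R$. Since $u_{xt}+uu_{xx}=-u_x^2+Lu_x$, the weighted slope
\begin{equation*}
v(x,t)=-q(t)\,u_x(X(x,t),t)
\end{equation*}
satisfies
\begin{equation}\label{eq:v}
v_t+(m+u_x)\,v=-q\,Lu_x,
\end{equation}
where $u_x$ and $Lu_x$ are evaluated at $(X(x,t),t)$. The coefficient $m+u_x$ is
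nonnegative. Hence $|v(x,t)|\leq|v(x,0)|+Z(t)$, which is \eqref{eq:b}.

The same coefficient vanishes where $v(\cdot,t)$ is maximal, and
$\max_xv=qm=-q'$. This maximum is locally Lipschitz in $t$, because $v_t$ is
bounded on compact time intervals. Let $t>0$ be a time at which $q''$ exists,
and let $x$ maximize $v(\cdot,t)$. The nonnegative function
$\tau\mapsto-q'(\tau)-v(x,\tau)$ vanishes at $\tau=t$, and therefore so does its
derivative. By \eqref{eq:v},
\begin{equation*}
q''(t)=-v_t(x,t)=q(t)\,(Lu_x)(X(x,t),t),
\end{equation*}
and \eqref{eq:c} follows.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:proof}

Put $N_0=\|u_0'\|_{L^\infty}^{1-\theta}\|u_0^{(k)}\|_{L^2}^{\theta}$.

\step{Estimate on $Z$.}
Let $t<T$ be such that $Z(t)\leq m_0/2$, and recall that
$m_0\leq\|u_0'\|_{L^\infty}$. By \eqref{eq:b} and \eqref{eq:c},
\begin{equation}\label{eq:two}
q\|u_x\|_{L^\infty}\leq2\|u_0'\|_{L^\infty}
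\quad\text{and}\quad -q'\geq m_0/2\qquad\text{on }[0,t].
\end{equation}
The first inequality, \eqref{eq:a} and \eqref{eq:L1} give
\begin{equation*}
Z'=q\|Lu_x\|_{L^\infty}\leq
CN_0\,q^{1-(1-\theta)-(k+1/2)\theta}=CN_0\,q^{-\beta}.
\end{equation*}
The second one gives
\begin{equation}\label{eq:int}
\int_0^tq^{-\beta}\,\diff\tau
\leq\frac{2}{m_0}\int_0^tq^{-\beta}(-q')\,\diff\tau
\leq\frac{2}{(1-\beta)m_0}.
\end{equation}
Hence $Z(t)\leq C_1N_0/m_0$ with $C_1=C_1(s,k,\theta)$. If we take $C_*=2C_1$ in
\eqref{eq:slope}, then
\begin{equation}\label{eq:Z}
Z(t)<\delta m_0/2 .
\end{equation}
In particular $Z$ never takes the value $m_0/2$. As $Z$ is continuous and
$Z(0)=0$, the bounds \eqref{eq:two}-\eqref{eq:Z} hold for all $t<T$.

\step{The breaking time.}
By \eqref{eq:c} and \eqref{eq:Z},
\begin{equation*}
1-(1+\tfrac\delta2)m_0t\leq q(t)\leq1-(1-\tfrac\delta2)m_0t
\qquad\text{for }0\leq t<T .
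\end{equation*}
Since $q>0$, the upper bound gives $(1-\frac\delta2)m_0T\leq1$. So $T$ is
finite, and \eqref{eq:cont} and \eqref{eq:a} force the decreasing function $q$
to tend to $0$ as $t\to T^-$. The lower bound then gives
$(1+\frac\delta2)m_0T\geq1$.

By \eqref{eq:c} and \eqref{eq:Z} again, $q''$ is integrable on $(0,T)$, so
$-q'(t)$ has a limit $\mu\geq m_0/2$ as $t\to T^-$. Then $q(t)/(T-t)\to\mu$, and
\begin{equation*}
(T-t)\,m(t)=-q'(t)\,\frac{T-t}{q(t)}\longrightarrow1 .
\end{equation*}
This proves \eqref{eq:time}, and shows that
$\|u_x(t)\|_{L^\infty}\geq m(t)\to\infty$.

\step{Estimate on $u$.}
Let $U(t)=\max_{\tau\leq t}\|u(\tau)\|_{L^\infty}$. The derivative of $u$ along
a particle path is $Lu$. By \eqref{eq:L0} and \eqref{eq:two},
\begin{equation*}
U(t)\leq U(0)+C\,U(t)^{1-\gamma}\|u_0'\|_{L^\infty}^{\gamma}
\int_0^tq^{-\gamma}\,\diff\tau .
\end{equation*}
Divide by $U(t)^{1-\gamma}$, and use $q^{-\gamma}\leq q^{-\beta}$ and
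\eqref{eq:int}, to get
\begin{equation*}
U(t)^\gamma\leq\|u_0\|_{L^\infty}^\gamma+Cm_0^{-1}\|u_0'\|_{L^\infty}^{\gamma}
\qquad\text{for }0\leq t<T .
\end{equation*}
Thus $u$ stays bounded, and the proof is complete. \qed

\section{Proof of Theorem \ref{th:2}}

The argument is the same, except that the energy identity has a remainder. Put
$\Lambda=\|u_0\|_{H^k}$, $\varepsilon=\Lambda^{-p}$ and $f(z)=z^p$. We replace
$u$ by $\Lambda^{-1}u(x,\varepsilon t)$, which leaves \eqref{eq:time} unchanged.
Then
\begin{equation*}
u_t+cu_x=\varepsilon Lu,\qquad c=f(u),\qquad \|u_0\|_{H^k}=1,\qquad m_0\leq p,
\end{equation*}
and \eqref{eq:slopep} becomes $\delta m_0^4>C_*\varepsilon$. Define $q$ by
\eqref{eq:q}, where now $m=-\min_xc_x>0$, and set
\begin{equation*}
Z(t)=\varepsilon\int_0^t\big(\|Lu\|_{L^\infty}+q\|Lu_x\|_{L^\infty}\big)\,\diff\tau,
\qquad
\kappa=\max_{|z|\leq2}\big(|f'(z)|+2|f''(z)|\big).
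\end{equation*}
Let $t<T$ be such that $\kappa Z(t)\leq m_0/2$. We work on $[0,t]$, where
$Z\leq1$ because $\kappa\geq p\geq m_0$.

\step{Estimates along the particle paths.}
Let a dot denote $\partial_t+c\partial_x$, and put $v=-qu_x$ and
$w=f'(u)v=-qc_x$. Then
\begin{gather*}
\dot u=\varepsilon Lu,\qquad \dot v+(m+c_x)v=-\varepsilon qLu_x,\\
\dot w+(m+c_x)w=\varepsilon f''(u)\,v\,Lu-\varepsilon f'(u)\,qLu_x .
\end{gather*}
Since $m+c_x\geq0$, the first two equations give $|u|,|v|\leq1+Z\leq2$. The
maximum of $w$ is $-q'$, and $m+c_x=0$ where it is attained. The proof of
\eqref{eq:c}, applied to $w$, therefore gives
\begin{equation}\label{eq:cp}
|q''|\leq\kappa Z'\ \text{ a.e.},\qquad |q'+m_0|\leq\kappa Z .
\end{equation}
In particular $-q'\geq m_0/2$. So \eqref{eq:int} holds, and it also holds with
$1/2$ in place of $\beta$.

\step{Energy estimates.}
Write $u_j=\partial_x^ju$ for $j\geq1$, and $f',f'',f'''$ for the derivatives of
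$f$ evaluated at $u$. From
$\frac{\diff}{\diff t}\|u_1\|_{L^2}^2=-\int c_xu_1^2\,\diff x$ we get
$\|u_1\|_{L^2}\leq q^{-1/2}$. Next,
\begin{align*}
\partial_x^2(cu_1)&=cu_3+3c_xu_2+f''u_1^3,\\
\partial_x^3(cu_1)&=cu_4+4c_xu_3+3f'u_2^2+6f''u_1^2u_2+f'''u_1^4,
\end{align*}
and two integrations by parts show that
\begin{equation*}
3\int_\R f'u_2^2u_3\,\diff x=-\int_\R f''u_1u_2^3\,\diff x
=\int_\R\big(f''u_1^2u_2u_3+\tfrac12f'''u_1^3u_2^2\big)\,\diff x .
\end{equation*}
Consequently
$\frac{\diff}{\diff t}\|u_k\|_{L^2}^2=-(2k+1)\int c_xu_k^2\,\diff x-R_k$, where
\begin{align*}
R_2&=2\int_\R f''u_1^3u_2\,\diff x,\\
R_3&=\int_\R\big(14f''u_1^2u_2u_3+2f'''u_1^4u_3+f'''u_1^3u_2^2\big)\,\diff x .
\end{align*}
Thus $E=q^{2k+1}\|u_k\|_{L^2}^2$ satisfies $E'\leq q^{2k+1}|R_k|$. We know that
$|u|\leq2$, $|u_1|\leq2/q$ and $\|u_1\|_{L^2}\leq q^{-1/2}$. When $k=3$ we also
have $\|u_2\|_{L^2}^2\leq\|u_1\|_{L^2}\|u_3\|_{L^2}\leq q^{-4}E^{1/2}$. By the
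Cauchy-Schwarz inequality,
\begin{equation*}
E'\leq CE^{1/2}\quad(k=2),\qquad
E'\leq C\big(q^{-1/2}E^{3/4}+E^{1/2}\big)\quad(k=3).
\end{equation*}
In both cases $\frac{\diff}{\diff t}(1+E)^{1/4}\leq Cq^{-1/2}$. Since
$E(0)\leq1$ and $m_0\leq p$, integration gives $(1+E)^{1/4}\leq C/m_0$.

\step{Estimate on $Z$.}
Lemma \ref{lem:L} now yields
\begin{equation*}
Z'\leq C\varepsilon\big(q^{-\gamma}+E^{\theta/2}q^{-\beta}\big)
\leq C\varepsilon(1+E)^{1/2}q^{-\beta}\leq C\varepsilon m_0^{-2}q^{-\beta}.
\end{equation*}
By \eqref{eq:int}, $\kappa Z(t)\leq C\varepsilon m_0^{-3}<\delta m_0/2$ if $C_*$
is large enough. So $\kappa Z$ never takes the value $m_0/2$, and the bounds
$\kappa Z<\delta m_0/2$, $|u|\leq2$, $E\leq Cm_0^{-4}$ and \eqref{eq:cp} hold on
all of $[0,T)$. The second step of Section \ref{sec:proof} now gives
\eqref{eq:time}, with \eqref{eq:cp} in place of \eqref{eq:c} and the bound on
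$E$ in place of \eqref{eq:a}. Finally,
$\|u_x\|_{L^\infty}\geq m/\kappa\to\infty$ as $t\to T^-$. \qed

\section{Final comments}

When $k=3$, the proof uses only that $L$ is a skew-adjoint Fourier multiplier of
order at most one which satisfies \eqref{eq:L0} for some $\gamma\in(0,3/5)$.
This inequality holds with $\gamma=1/2$ for the Whitham equation, and with
$\gamma=1+\alpha$ for $L=|D|^\alpha\partial_x$, $-1<\alpha<0$; see
\cite[Section 3]{BNR}. Sections \ref{sec:lag} and \ref{sec:proof} therefore also
prove wave breaking for the Whitham equation and for the fractional KdV equation
with $-1<\alpha<-2/5$, the range treated in \cite{SW}.

We prove nothing for $s\leq2/5$, where no admissible exponent makes the force
$q^{-\beta}$ integrable. For $p=1$, breaking solutions in this range are
constructed in \cite{OP} by modulation theory. For $p>1$, this range appears in
the statement of \cite[Theorem 2.3]{SSWZ}. However, no datum meets the
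hypotheses of that theorem, and its proof uses the $H^3$ energy inequality
derived for $p=1$. Theorem \ref{th:2} provides a non-vacuous replacement only
for $s>2/5$.

\begin{thebibliography}{99}

\bibitem{BNR} E. Botelho, K. T. Nguyen and M. Roy, \emph{Wave breaking for
perturbed Burgers equations}, arXiv:2605.17134 (2026).

\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear
nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem{FN} E. Ftaka and K. T. Nguyen, \emph{On scalar nonlinear balance laws
with singular nonlocal sources}, arXiv:2605.17422 (2026).

\bibitem{Hur} V. M. Hur, \emph{Wave breaking in the Whitham equation}, Adv.
Math. \textbf{317} (2017), 410--437.

\bibitem{HT} V. M. Hur and L. Tao, \emph{Wave breaking for the Whitham equation
with fractional dispersion}, Nonlinearity \textbf{27} (2014), 2937--2949.

\bibitem{John} F. John, \emph{Formation of singularities in one-dimensional
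nonlinear wave propagation}, Comm. Pure Appl. Math. \textbf{27} (1974),
377--405.

\bibitem{Kato} T. Kato, \emph{Quasi-linear equations of evolution, with
applications to partial differential equations}, in: Spectral Theory and
Differential Equations, Lecture Notes in Math. \textbf{448}, Springer, 1975,
25--70.

\bibitem{KSW} C. Klein, J.-C. Saut and Y. Wang, \emph{On the modified fractional
Korteweg-de Vries and related equations}, arXiv:2010.05081 (2020).

\bibitem{NS} P. I. Naumkin and I. A. Shishmarev, \emph{Nonlinear Nonlocal
Equations in the Theory of Waves}, Transl. Math. Monogr. \textbf{133}, Amer.
Math. Soc., 1994.

\bibitem{OP} S.-J. Oh and F. Pasqualotto, \emph{Gradient blow-up for dispersive
and dissipative perturbations of the Burgers equation}, arXiv:2107.07172 (2021).

\bibitem{Saut} J.-C. Saut, \emph{Sur quelques g\'en\'eralisations de
l'\'equation de Korteweg-de Vries}, J. Math. Pures Appl. \textbf{58} (1979),
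21--61.

\bibitem{SSWZ} J.-C. Saut, S. Sun, Y. Wang and Y. Zhang, \emph{Wave breaking for
the generalized Fornberg-Whitham equation}, arXiv:2309.10651. All statements and
numbers refer to the version of September 2023.

\bibitem{SW} J.-C. Saut and Y. Wang, \emph{The wave breaking for Whitham-type
equations revisited}, SIAM J. Math. Anal. \textbf{54} (2022), 2295--2319.

\bibitem{Sel} R. L. Seliger, \emph{A note on the breaking of waves}, Proc. Roy.
Soc. London Ser. A \textbf{303} (1968), 493--496.

\end{thebibliography}

\end{document}
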